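\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\T}{\mathbf{T}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\Hodd}{\mathcal{H}^{\mathrm{odd}}}
\newcommand*{\pr}{\mathrm{p}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\fd}{\mathfrak{d}}
\newcommand*{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\arraystretch}{1.25}
\title{Orbitwise countings beyond $\cH(2)$ and quasimodular forms}
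\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute the cardinality of every $\SL(2,\Z)$-orbit of primitive
square-tiled surfaces in the Prym loci of $\cH(4)$ and $\cH(6)$, and of the two
conjectural orbits in the rest of $\Hodd(4)$. The division of $\cH(2)$ into
types A and B extends to all strata, and we prove that the countings by type are
always quasimodular. For surfaces with one singularity, we find the exact genus
from which these countings involve cusp forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the orbitwise countings of Leli\`evre \& Royer \cite{LR} to
higher genus. Put
\[
J_k(n)=n^k\prod_{p\mid n}\bigl(1-p^{-k}\bigr).
\]
Their theorem states that, for odd $n\geq5$, the two $\SL(2,\Z)$-orbits $A_n$
and $B_n$ of primitive $n$-square surfaces in $\cH(2)$ have
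$\frac3{16}(n-1)J_2(n)$ and $\frac3{16}(n-3)J_2(n)$ elements. Here, primitive
means that the lattice of periods is $\Z^2$.

In any stratum, we say that a square-tiled surface is of \emph{type B} if its
monodromy group consists of even permutations, and of \emph{type A} otherwise.
In $\cH(2)$, for odd $n$, these are the types of \cite{LR}. For $g\in\{3,4\}$,
the \emph{Prym locus} $\cP(2g-2)$ is the set of surfaces in $\cH(2g-2)$ having
an involution with derivative $-\id$ and $10-2g$ fixed points. For $g=2$ this
definition gives $\cH(2)$.

\begin{thm}\label{thm:prym}
Each line of the following table describes one $\SL(2,\Z)$-orbit of primitive
$n$-square surfaces in a Prym locus, and there is no other.
\[
\begin{array}{|c|l|c|c|l|}
\hline
\text{locus}&\text{number of squares}&\text{integer fixed points}&\text{type}&\text{cardinality}\\
\hline
\cP(4)&n\geq5\text{ odd}&1&\mathrm B&\frac5{24}(n-3)J_2(n)\\
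\cP(4)&n\geq6\text{ even}&2&\mathrm A&\frac5{16}(n-4)J_2(n)\\
\cP(4)&n\geq10,\ n\equiv2\bmod4&4&\mathrm B&\frac5{144}(n-6)J_2(n)\\
\cP(6)&n\geq8\text{ even}&2&\mathrm B&\frac7{24}(n-6)J_2(n/2)\\
\hline
\end{array}
\]
\end{thm}

The number of orbits is due to Lanneau \& Nguyen \cite{LN1,LN2}; what we prove
is the count. The locus $\cP(4)$ lies in the nonhyperelliptic component
$\Hodd(4)$, and we can count this whole component by type. Define
\[
K(n)=\sum_{d\mid n}dJ_2(d)J_2(n/d),\qquad
K^*(n)=\sum_{j\geq0,\ 2^j\mid n}K(n/2^j).
\]

\begin{thm}\label{thm:odd}
Let $a_n^\pr$ and $b_n^\pr$ be the numbers of primitive $n$-square surfaces of
types A and B in $\Hodd(4)$. For odd $n\geq3$,
\begin{align*}
a_n^\pr&=\tfrac1{16}\bigl[(2n-17)J_4(n)+25(n-1)J_2(n)+15K(n)\bigr],\\
b_n^\pr&=\tfrac5{144}\bigl[(2n-21)J_4(n)+(41n-105)J_2(n)+33K(n)\bigr].
\end{align*}
For even $n$,
\begin{align*}
a_n^\pr&=\tfrac1{48}\bigl[(8n-76)J_4(n)+(140n-250)J_2(n)+240K(n)-135K^*(n)\bigr],\\
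b_n^\pr&=\tfrac1{144}\bigl[(4n-30)J_4(n)+10nJ_2(n)-420K(n)+405K^*(n)\bigr].
\end{align*}
\end{thm}

\begin{cor}\label{cor:DL}
For $n\geq8$, the numbers of primitive $n$-square surfaces in
$\Hodd(4)\setminus\cP(4)$ with monodromy group $\mathfrak S_n$ and
$\mathfrak A_n$ are obtained by subtracting from $a_n^\pr$ and $b_n^\pr$ the
cardinalities of the orbits of the same type in $\cP(4)$. For prime $n$ they are
\[
\tfrac1{16}(n^2-1)(n-1)(n-3)(2n-9)\quad\text{and}\quad
\tfrac5{144}(n^2-1)(n-3)(n-5)(2n-5).
\]
\end{cor}

\begin{rem}
Delecroix \& Leli\`evre conjecture that each of these two invariant sets is a
single orbit for $n>8$ \cite[Conjecture 6.8]{MMY}. We neither prove nor use
this conjecture.
\end{rem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$&5&6&7&8&9&10&11\\
\hline
$a_n^\pr$&12&135&360&1080&2160&4935&7800\\
of which in $\cP(4)$&0&15&0&60&0&135&0\\
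\hline
$b_n^\pr$&10&20&160&260&1030&970&3600\\
of which in $\cP(4)$&10&0&40&0&90&10&200\\
\hline
\end{tabular}
\caption{Primitive surfaces in $\Hodd(4)$, by type.}
\end{table}

Leli\`evre \& Royer also showed that surfaces of type A in $\cH(2)$ with an odd
number of squares are counted by a quasimodular form on $\Gamma_0(4)$. This
holds in full generality. Throughout, a surface is counted with weight the
inverse of its number of automorphisms; this weight is $1$ in $\cH(2g-2)$. We
write $q=\exp(2i\pi z)$.

\begin{thm}\label{thm:qm}
Fix a connected component of a stratum in genus $g\geq2$, and a type. Let $c_n$
be the number of $n$-square surfaces of this type in this component, primitive
or not. Then $\sum c_nq^n$ is a finite sum of quasimodular forms on
$\Gamma_0(4)$, and so is its odd part.
\end{thm}

The formulae of theorem~\ref{thm:odd} are elementary because only Eisenstein
series and their derivatives occur. Our last result tells exactly how far this
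goes.

\begin{thm}\label{thm:sharp}
Fix $g\geq2$, a spin parity and a type. Let $c_n$ be the number of $n$-square
surfaces in $\cH(2g-2)$ with this parity and this type. Then $c_p$ is a
polynomial in $p$ for all large primes $p$ if and only if either $g\leq3$, or
$g=4$ and the parity is odd.
\end{thm}

The orbits in $\cH(2)$ were classified by Hubert \& Leli\`evre \cite{HL} and
McMullen \cite{Mc}, and their monodromy groups were found by Zmiaikou
\cite{Zm}. Their cardinalities also follow from Bainbridge's computation of
Euler characteristics of Teichm\"uller curves \cite{Ba}. Kappes \& M\"oller
\cite{KM} and Duryev \cite{Du} obtained countings of the same kind in
$\cH(1,1)$. In the Prym loci, M\"oller \cite{Mo} computed the Euler
characteristics for nonsquare discriminants. Square-tiled surfaces correspond to
square discriminants. Their leading asymptotics enter the volume computations
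of Torres-Teigell \cite{TT}, but we know of no earlier proof of exact formulae.
When types are ignored, quasimodularity is due to Eskin \& Okounkov \cite{EO},
building on Bloch \& Okounkov \cite{BO}. The refinement by spin parity, which
determines the sum $a_n^\pr+b_n^\pr$ in theorem~\ref{thm:odd}, is due to Eskin,
Okounkov \& Pandharipande \cite{EOP}. For hyperelliptic components,
theorem~\ref{thm:qm} is a direct consequence of a theorem of Engel \cite{En}.

The proofs run as follows. In section~\ref{sec:geo} we detect the type by a
sign, and relate this sign to theta characteristics. In section~\ref{sec:sum}
the Prym countings become sums over cylinder parameters, and the countings by
type and parity become four sums over partitions. These four sums are shown to
be quasimodular in section~\ref{sec:qm}, and everything is linearised in
section~\ref{sec:count}. In section~\ref{sec:cusp} we show that the Fricke
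involution exchanges the top weight parts of two of the four sums, and we
compute one cuspidal coefficient in every genus for each parity.

\section{Geometric background}\label{sec:geo}

\subsection{Permutations and types}

A possibly disconnected surface $S$ with $n$ labelled squares is a pair
$(\alpha,\beta)\in\mathfrak S_n^2$, giving the right and upper neighbours of
each square. It covers the torus $\T=\R^2/\Z^2$. Its monodromy group is
generated by $\alpha$ and $\beta$, and its automorphism group is their
centraliser. If $S$ is connected and the nontrivial cycles of $[\alpha,\beta]$
have lengths $\mu=(m_1,\dots,m_\ell)$, then $S$ lies in
$\cH(m_1-1,\dots,m_\ell-1)$.

A surface in $\cH(2g-2)$ has no nontrivial automorphism. Otherwise it would be
a cyclic cover branched over exactly one point, whereas a loop around that point
is a product of commutators.

Define
\[
\eps(S)=(-1)^{\text{number of cycles of }\alpha}=(-1)^n\sgn\alpha.
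\]
The number of cycles of $\alpha$ is the sum of the heights of the horizontal
cylinders.

\begin{lem}\label{lem:type}
Consider an $\SL(2,\Z)$-invariant set of $t$ surfaces with $n$ squares. Let $s$
be the sum of $\eps$ over this set, and $o=(t-s)/2$ the number of its surfaces
with $\eps=-1$. The number of its surfaces of type A is
\[
\tfrac34\bigl(t-(-1)^ns\bigr)=
\begin{cases}\frac32(t-o)&\text{if $n$ is odd,}\\
\frac32\,o&\text{if $n$ is even.}\end{cases}
\]
\end{lem}
\begin{proof}
Two generators of $\SL(2,\Z)$ send $(\alpha,\beta)$ to
$(\alpha,\beta\alpha^{-1})$ and $(\alpha\beta^{-1},\beta)$. So the three values
of $(\sgn\alpha,\sgn\beta)$ other than $(1,1)$ are equally frequent. If $a$
surfaces have type A, then $\sgn\alpha=-1$ for $2a/3$ of them, and
$(-1)^ns=t-4a/3$.
\end{proof}

\subsection{Spin parity}

Assume that all $m_i$ are odd, and let $R$ be the ramification divisor of
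$\pi\colon S\to\T$. Then $L=\mathcal O(R/2)$ is a theta characteristic. The
spin parity of $S$ is the parity of $h^0(L)$, and we put
$\kappa(S)=(-1)^{h^0(L)}$.

By Kontsevich \& Zorich \cite{KoZo}, a nonhyperelliptic component of a stratum
is obtained from the stratum, or from its part of given parity, by removing the
hyperelliptic component if there is one. The part of odd parity of $\cH(4)$ is
exactly $\Hodd(4)$.

Let $\vartheta$ be the line bundle of order two on $\T$ which is Poincar\'e dual
to a horizontal circle. It is an even theta characteristic of $\T$.

\begin{lem}\label{lem:theta}
We have $(-1)^{h^0(L\otimes\pi^*\vartheta)}=\eps(S)\kappa(S)$.
\end{lem}
\begin{proof}
Identify $H_1(S,\Z/2\Z)$ with the group of line bundles with trivial square.
Then $y\mapsto h^0(L\otimes y)+h^0(L)\bmod2$ is the quadratic form of the spin
structure. Its value on a simple closed curve is the flat winding number plus
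one \cite{Jo}, \cite[\S3]{KoZo}. The class $\pi^*\vartheta$ is a sum of disjoint
horizontal circles, one for each cycle of $\alpha$. Each of them contributes $1$.
\end{proof}

\subsection{Involutions}

Let $S$ have genus at least two, and let $\tau$ be an involution of $S$ with
derivative $-\id$. It permutes the singularities, so it lies over $z\mapsto-z$.
Let $l_1,l_2,l_3$ be its numbers of fixed points over the three points of order
two of $\T$. Then $l_i\equiv n\bmod2$. The other fixed points are called
integer; their number is invariant under $\SL(2,\Z)$.

\begin{lem}\label{lem:inv}
The surface $S$ has type B if and only if $l_1\equiv l_2\equiv l_3\bmod4$.
\end{lem}
\begin{proof}
The cover $S\to\T$ is the pull-back of $S/\tau\to\T/\{\pm1\}$. The monodromy of
the latter around the $i$th nonzero corner is a product of $(n-l_i)/2$ disjoint
transpositions. A horizontal circle projects to a loop around two of these three
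corners, and a vertical circle to a loop around another pair. So $\alpha$ and
$\beta$ are both even exactly when the three numbers $(n-l_i)/2$ have the same
parity.
\end{proof}

In $\cH(2)$, for odd $n$, the triples are $(3,1,1)$ and $(1,1,1)$ up to order.
Our types are therefore those of \cite{LR}.

\subsection{Cylinder decompositions in the Prym loci}\label{sec:cyl}

Let $S\in\cP(2g-2)$ and $m=2g-1$. The involution $\tau$ is unique, since $S$ has
no nontrivial automorphism. It rotates the singularity by $m\pi$. Give the label
$i\in\Z/m\Z$ to the horizontal saddle connection leaving the singularity
rightwards at angle $2\pi i$. Then $\tau$ induces an involution $\iota$ of the
labels, and connection $i$ comes back at angle $2\pi\iota(i)+m\pi$. Along the
bottom of a cylinder, it is thus followed by connection $\iota(i)+g-1$.

We divide the labels by $g-1$, which is invertible modulo $m$. The bottoms of
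the cylinders are now the cycles of $i\mapsto\iota(i)+1$. We call them
\emph{faces}. The surface is determined by:
\begin{itemize}
\item the involution $\iota$, and positive integer lengths of the saddle
connections, invariant under $\iota$;
\item a length-preserving involution of the set of faces, recording the action
of $\tau$ on cylinders;
\item for each invariant cylinder and each pair of exchanged cylinders, a
positive integer height and an integer twist modulo the width.
\end{itemize}
Conversely, any such data define a surface in $\cH(2g-2)$ with an involution:
the top of the cylinder over a face is the image under $\tau$ of the partner
face. The fixed points are the singularity, the midpoint of each invariant saddle
connection, and two points on the core of each invariant cylinder.

So in $\cP(4)$, either $\iota$ has one fixed point and one cylinder is
invariant, or $\iota$ has three fixed points and no cylinder is invariant. In
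$\cP(6)$, it has one fixed point and no cylinder is invariant. The labels are
unique up to translation, and no nontrivial translation commutes with $\iota$,
because $m$ is prime. Taking one $\iota$ in each translation class, we get each
surface exactly once.

\section{Sum-type formulae for the countings}\label{sec:sum}

\subsection{Reduction to primitive surfaces}

For an arithmetic function $f$, write $L(f)=\sum f(n)n^{-s}$. Arithmetic
functions vanish at nonintegers, and $\sigma_k(n)=\sum_{d\mid n}d^k$.

\begin{lem}\label{lem:prim}
In a $\GL(2,\R)^+$-invariant subset of $\cH(2g-2)$, let $t(n)$ count the
$n$-square surfaces and $o(n)$ those with $\eps=-1$. Let $t^\pr$ and $o^\pr$ be
the corresponding primitive countings. Then
\[
L(t)=\zeta(s)\zeta(s-1)L(t^\pr),\qquad
L(o)=(1-2^{-s})\zeta(s)\zeta(s-1)L(o^\pr).
\]
\end{lem}
\begin{proof}
As in \cite[\S3.1]{LR}, put the lattice of periods in Hermite normal form. This
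writes each surface uniquely as
$\bigl(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\bigr)S'$, with $S'$
primitive, $a,d\geq1$ and $0\leq b<a$. The matrix multiplies the area by $ad$
and the heights by $d$. Hence $t(n)=\sum_{adk=n}a\,t^\pr(k)$, and the same holds
for $o$ with $d$ restricted to odd values.
\end{proof}

Since $L(J_k)=\zeta(s-k)/\zeta(s)$, division by $\zeta(s)\zeta(s-1)$ acts by
\begin{equation}\label{eq:dict}
\begin{gathered}
\sigma_5\mapsto nJ_4,\qquad n\sigma_3\mapsto J_4,\qquad n^2\sigma_1\mapsto K,\\
\sigma_3\mapsto nJ_2,\qquad n\sigma_1\mapsto J_2,\qquad\sigma_1\mapsto\delta_{n,1}.
\end{gathered}
\end{equation}

\subsection{The Prym loci}

Let $N_{ijk}(u)$ be the number of solutions of $ia+jb+kc=u$ in positive
integers, and put $M_{ijk}(n)=\sum_{u\mid n}uN_{ijk}(u)$. Let $T_4(n)$ and
$T_6(n)$ be the numbers of $n$-square surfaces in $\cP(4)$ and $\cP(6)$. The
diagrams with three or four cylinders found below are the models of
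\cite{LN1,LN2}.

\begin{prop}\label{prop:prym}
The function $T_6$ vanishes at odd integers, and
\begin{align}
T_4(n)&=\sum_{\substack{2u_1h_1+u_2h_2=n\\u_2\neq u_1,\ u_2\neq2u_1}}u_1u_2
+M_{122}(n)+M_{111}(n/2),\label{eq:T4}\\
T_6(2n)&=\sum_{\substack{u_1h_1+u_2h_2=n\\u_1<u_2,\ u_2\neq2u_1}}u_1u_2
+M_{112}(n)+M_{122}(n),\label{eq:T6}
\end{align}
all variables being positive integers. Moreover, exactly $T_4(n/2)$ of the
$n$-square surfaces in $\cP(4)$ have four integer fixed points.
\end{prop}
\begin{proof}
We use \S\ref{sec:cyl}. Let $a,b,c$ be the lengths attached to the
transpositions of $\iota$, in the order written, and $e,e',e''$ those attached
to its fixed points. In genus three there are five classes.
\[
\begin{array}{|l|l|}
\hline
\iota&\text{lengths of the faces}\\
\hline
(12)(34)&e+a+b,\quad a,\quad b\\
(14)(23)&e+a,\quad a+b,\quad b\\
(13)(24)&e+2a+2b\\
(13)&a+e+e',\quad a+e''\\
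(12)&a+e+e'+e'',\quad a\\
\hline
\end{array}
\]
In the first two lines, two faces have a common length $u_1$, and the third has
length $u_2$. The first line forces $a=b$, and gives each pair with $u_2>2u_1$
once. In the second line, either $e=b$, which gives each pair with $u_2<u_1$
once, or $b=e+a$, which gives each pair with $u_1<u_2<2u_1$ once. This accounts
for the first term of \eqref{eq:T4}. The third line gives $M_{122}(n)$. The
fourth forces $e''=e+e'$ and gives $M_{111}(n/2)$. The fifth gives nothing.

Now ask that all fixed points be integer. Invariant saddle connections must have
even length. An invariant cylinder must have even height and even width, and
then half of its twists are suitable. In the three-cylinder cases
$e\equiv u_2\bmod2$. The substitution
\[
(u_1,h_1,u_2,h_2)\mapsto(u_2/2,h_2/2,u_1,h_1)
\]
therefore identifies their contribution with the first term of $T_4(n/2)$. The
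third line contributes $M_{111}(n/4)$, by halving $e$, the width and the height.
The fourth contributes $M_{122}(n/2)$, by halving $e$ and $e'$. The total is
$T_4(n/2)$.

In genus four, cylinders come in pairs, so the area is even. There are fifteen
classes.
{\small
\[
\begin{array}{|l|l||l|l|}
\hline
(16)(23)(45)&e+a,\ a+b+c,\ b,\ c&(13)(24)(56)&e+2a+2b+c,\ c\\
(16)(25)(34)&e+a,\ a+b,\ b+c,\ c&(13)(26)(45)&e+2a+2b+c,\ c\\
(13)(25)(46)&e+a+c,\ a+2b+c&(15)(26)(34)&e+2a+2b+c,\ c\\
(16)(24)(35)&e+a,\ a+2b+2c&(15)(23)(46)&e+2a+b+2c,\ b\\
(12)(36)(45)&e+a+b,\ a,\ b+c,\ c&(14)(25)(36)&e+a+b+c,\ a+b+c\\
(14)(23)(56)&e+a+c,\ c,\ a+b,\ b&(14)(26)(35)&e+2a+b+c,\ b+c\\
(12)(34)(56)&e+a+b+c,\ a,\ b,\ c&(15)(24)(36)&e+a+b+2c,\ a+b\\
(12)(35)(46)&e+a+2b+2c,\ a&&\\
\hline
\end{array}
\]}%
Only in the first four classes of the left column can the faces be matched in
pairs of equal length. The first forces $b=c$ and $e=2b$, with widths
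$(b,a+2b)$; it gives each pair with $u_2>2u_1$ once. The second forces $c=a+b$
and $e=2b$, with widths $(a+b,a+2b)$; it gives each pair with $u_1<u_2<2u_1$
once. The third and fourth determine $e$, and give $M_{112}(n)$ and
$M_{122}(n)$.
\end{proof}

\subsection{Sums over partitions}

Let $w$ be one of the signs $1$, $\eps$, $\kappa$, $\eps\kappa$, and let $\mu$
be a partition into parts at least $2$. When $\kappa$ occurs, we require these
parts to be odd. Let $F^w_\mu$ be the sum of $w(S)q^n$ over the connected
surfaces with ramification $\mu$, and $Z^w_\mu$ the same sum over possibly
disconnected surfaces. Each $w$ is multiplicative under disjoint unions. So,
with $y_\mu=\prod y_{m_i}$,
\begin{equation}\label{eq:exp}
\exp\Bigl(\sum_{\mu\neq\emptyset}F^w_\mu y_\mu\Bigr)
=\sum_\mu\frac{Z^w_\mu}{Z^w_\emptyset}\,y_\mu.
\end{equation}
In particular $F^w_m=Z^w_m/Z^w_\emptyset$ when $\mu=(m)$.

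Let $C_\mu\subset\mathfrak S_n$ be the conjugacy class of cycle type
$(\mu,1,\dots,1)$. For a partition $\lambda$ of $n$, put
\[
f_\mu(\lambda)=\#C_\mu\,\frac{\chi^\lambda(C_\mu)}{\chi^\lambda(1)},\qquad
\mathbf f_\mu(\lambda)=\#C_\mu\,\frac{X^\lambda(C_\mu)}{X^\lambda(1)};
\]
both are $0$ if $n<|\mu|$. Here $\chi^\lambda$ is the irreducible character. In
the second formula $\lambda$ is strict (it has distinct parts), and
$X^\lambda(\rho)$ is the coefficient of Schur's function $P_\lambda$ in the
power sum indexed by $\rho$. Write $\lambda'$ for the conjugate partition and
$\ell(\lambda)$ for the number of parts.

\begin{prop}\label{prop:four}
With $c_\mu=2^{(\ell(\mu)-|\mu|)/2}$, we have
\begin{align*}
Z^1_\mu&=\sum_\lambda f_\mu(\lambda)q^{|\lambda|},&
Z^\kappa_\mu&=c_\mu\sum_{\lambda\text{ strict}}(-1)^{\ell(\lambda)}\mathbf f_\mu(\lambda)q^{|\lambda|},\\
Z^\eps_\mu&=\sum_{\lambda=\lambda'}f_\mu(\lambda)(-q)^{|\lambda|},&
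Z^{\eps\kappa}_\mu&=c_\mu\sum_{\lambda\text{ strict}}\mathbf f_\mu(\lambda)q^{|\lambda|}.
\end{align*}
\end{prop}
\begin{proof}
Let $\psi$ be the trivial or the sign character of $\mathfrak S_n$. In the
representation $\lambda$, of dimension $d_\lambda$, the element
$\sum_\beta\beta\alpha^{-1}\beta^{-1}$ acts by
$n!\,\chi^\lambda(\alpha^{-1})/d_\lambda$. By the orthogonality relations, the
central element $\sum_{\alpha,\beta}\psi(\alpha)[\alpha,\beta]$ acts by
$(n!/d_\lambda)^2$ if $\psi\chi^\lambda=\chi^\lambda$, and by $0$ otherwise.
Multiply it by the sum of the elements of $C_\mu$ and take the trace in the
regular representation. We get
\[
\frac1{n!}\sum_{[\alpha,\beta]\in C_\mu}\psi(\alpha)
=\sum_{\psi\chi^\lambda=\chi^\lambda}f_\mu(\lambda).
\]
As $\sgn\cdot\chi^\lambda=\chi^{\lambda'}$, this proves the left column.

For the right column we use Gunningham's formula \cite{Gu} (see also
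\cite{Lee}). For a theta characteristic $\theta$ of $\T$, it states that the sum
of $(-1)^{h^0(L\otimes\pi^*\theta)}$ over the possibly disconnected covers of
degree $n$ with ramification $\mu$ is
\[
c_\mu\sum_{\lambda\text{ strict},\ |\lambda|=n}
(-1)^{h^0(\theta)\ell(\lambda)}\mathbf f_\mu(\lambda).
\]
For trivial $\theta$, a case due to \cite{EOP}, this gives $Z^\kappa_\mu$. For
$\theta=\vartheta$, it gives $Z_\mu^{\eps\kappa}$ by lemma~\ref{lem:theta}.
\end{proof}

We denote by $\br{\phi}^w$ the average of a function $\phi$ over the partitions
occurring in $Z^w_\mu$, with the weights appearing there. For instance,
\[
\br\phi^\eps=\sum_{\lambda=\lambda'}\phi(\lambda)(-q)^{|\lambda|}
\Big/\sum_{\lambda=\lambda'}(-q)^{|\lambda|}.
\]
Thus $Z^w_\mu/Z^w_\emptyset$ is $\br{f_\mu}^w$ or $c_\mu\br{\mathbf f_\mu}^w$.

For a partition $\lambda$, let $a_i=\lambda_i-i+\frac12$ and
$b_i=\lambda'_i-i+\frac12$, where $i$ runs over the diagonal boxes. Put
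\[
p_k=\sum_i\bigl(a_i^k-(-b_i)^k\bigr),\qquad
\Phi(u)=\prod_i\frac{u+b_i}{u-a_i}=\exp\sum_{k\geq1}\frac{p_k}{ku^k}.
\]
For a strict partition, put
\[
\xi_a=\sum_i\lambda_i^{2a-1},\qquad
\Psi(u)=\prod_i\frac{u+\lambda_i}{u-\lambda_i}
=\exp\sum_{a\geq1}\frac{2\xi_a}{(2a-1)u^{2a-1}}.
\]
It is known that $f_\mu$ is a polynomial in the $p_k$, and $\mathbf f_\mu$ a
polynomial in the $\xi_a$. For one cycle, expanding at $u=\infty$,
\begin{align}
f_m&=-\frac1{m^2}[u^{-1}]\ \prod_{j=1}^{m}\Bigl(u+\frac{m+1}2-j\Bigr)\cdot
\frac{\Phi(u+m/2)}{\Phi(u-m/2)},\label{eq:fm}\\
\mathbf f_m&=-\frac1{2m^2}[u^{-1}]\ u\prod_{j=1}^{m-1}\Bigl(u+\frac m2-j\Bigr)\cdot
\frac{\Psi(u+m/2)}{\Psi(u-m/2)}.\label{eq:ffm}
\end{align}
See \cite[\S\S3--4]{IO} for $f_\mu$, and \cite{Iv,Ma} for $\mathbf f_\mu$. Give
$p_k$ weight $k+1$ and $\xi_a$ weight $2a$. These formulae show that $f_m$ and
$\mathbf f_m$ have weight at most $m+1$.

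\section{Quasimodular forms}\label{sec:qm}

\subsection{Notation}

Put $D=q\,\mathrm d/\mathrm dq$ and $Vf(z)=f(2z)$. Let
\[
\Sigma_k=\sum_{n\geq1}\sigma_k(n)q^n,\qquad
\cE_k=\tfrac12\zeta(1-k)+\Sigma_{k-1},\qquad E_2=-24\,\cE_2.
\]
Quasimodular forms on $\Gamma_0(N)$ are the homogeneous polynomials in $E_2$
with modular coefficients. Those of even weight $k\geq2$ form the space
\begin{equation}\label{eq:dec}
\bigoplus_{j=0}^{k/2-1}D^j\mathrm M_{k-2j}[\Gamma_0(N)]\oplus\C D^{k/2-1}E_2,
\end{equation}
where $\mathrm M_k$ denotes modular forms \cite[\S4.2]{LR}. The derivation
$\fd=12\,\partial/\partial E_2$ satisfies $\fd D-D\fd=k$ in weight $k$. Hence,
for $f$ modular of weight $k$,
\begin{equation}\label{eq:sl2}
\fd D^jf=j(k+j-1)D^{j-1}f.
\end{equation}
For $j\geq1$ this also holds with $f=E_2$.

\subsection{The four averages}

The theorem of Bloch \& Okounkov \cite{BO} states that if $\phi$ is a
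homogeneous polynomial of weight $k$ in the functions
$p_j+(1-2^{-j})\zeta(-j)$, then $\br\phi^1$ is quasimodular of weight $k$ on
$\SL(2,\Z)$.

The other three averages are simpler; compare \cite{EOP,Wa}. We identify a
self-conjugate partition with the strict partition into odd parts formed by its
diagonal hook lengths. Then
\begin{equation}\label{eq:pxi}
p_{2a}=0,\qquad p_{2a-1}=4^{1-a}\xi_a.
\end{equation}
Define
\[
G_a^\eps=-(1-2^{2a-1}V)\cE_{2a},\qquad G_a^\kappa=-\cE_{2a},\qquad
G_a^{\eps\kappa}=(1-2V)\cE_{2a}.
\]
Inside $\br{\ }^w$, we write $x_a$ for $\xi_a$ plus the constant term of
$G_a^w$, and we give $x_a$ weight $2a$.

\begin{lem}\label{lem:cum}
For $w\in\{\eps,\kappa,\eps\kappa\}$,
\begin{equation}\label{eq:cum}
\log\Bigl\langle\exp\sum_at_ax_a\Bigr\rangle^w
=\sum_{r\geq1}\frac1{r!}\sum_{a_1,\dots,a_r}t_{a_1}\cdots t_{a_r}
D^{r-1}G^w_{a_1+\dots+a_r-r+1}.
\end{equation}
Consequently, the average of a homogeneous polynomial of weight $k$ in the $x_a$
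is quasimodular of weight $k$ on $\Gamma_0(2)$, and on $\SL(2,\Z)$ if
$w=\kappa$.
\end{lem}
\begin{proof}
We average over finite sets of positive integers $d$, required to be odd if
$w=\eps$. A set has weight $\prod_d(\nu q^d)$, where $\nu=1$ if $w=\eps\kappa$
and $\nu=-1$ otherwise. The average of $\exp\sum t_a\xi_a$ is therefore a
product over $d$, with logarithm
\[
-\sum_d\sum_{j\geq1}\frac{(-\nu)^j}{j}q^{dj}
\Bigl(\exp\bigl(j\textstyle\sum_at_ad^{2a-1}\bigr)-1\Bigr).
\]
Its linear terms show that $\br{x_a}^w=G_a^w$. For the terms of degree $r\geq2$,
put $e=\sum a_i-r+1$ and use
$j^{r-1}d^{\sum(2a_i-1)}=(dj)^{r-1}d^{2e-1}$. Finally, $D^{r-1}G^w_e$ has weight
$2\sum a_i$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:qm}}

Let $\mathcal Q$ be the ring of finite sums of quasimodular forms on
$\Gamma_0(4)$. It is stable under $q\mapsto-q$, since $z\mapsto z+\frac12$
normalises $\Gamma_0(4)$. In particular it is stable under taking odd parts.

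By \eqref{eq:exp}, proposition~\ref{prop:four}, lemma~\ref{lem:cum} and the
theorem of Bloch \& Okounkov, every $F^w_\mu$ with $\mu\neq\emptyset$ belongs to
$\mathcal Q$. In a whole stratum, the numbers $t$ and $s$ of
lemma~\ref{lem:type} have generating series $F^1_\mu$ and $F^\eps_\mu$. In the
part where $\kappa=\pm1$, their generating series are
\begin{equation}\label{eq:ts}
\tfrac12(F^1_\mu\pm F^\kappa_\mu)\qquad\text{and}\qquad
\tfrac12(F^\eps_\mu\pm F^{\eps\kappa}_\mu).
\end{equation}
By lemma~\ref{lem:type}, the countings by type in these sets belong to
$\mathcal Q$.

It remains to treat the hyperelliptic components, and to subtract them. We use
Engel's theorem \cite[Theorem 1.1]{En}. Prescribe, over each of the four corners
of $\T/\{\pm1\}$, the list of local degrees other than $2$, these lists not all
being empty. Then the sum of $q^{\text{degree}}$ over the connected covers with
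these data, unramified elsewhere, belongs to $\mathcal Q$. (Engel uses
$q^{\text{degree}/2}$ and the conjugate group $\Gamma(2)$.)

Let $S$ lie in the hyperelliptic component of $\cH(2g-2)$, respectively
$\cH(g-1,g-1)$. Its quotient by the hyperelliptic involution is such a cover, of
degree $n$. It has one point of local degree $2g-1$, respectively $2g$, over
$0$. It has $2g+1$, respectively $2g+2$, points of local degree $1$ over the
corners. Pulling back to $\T$ inverts this construction, and automorphism groups
correspond. The points of local degree $1$ can be distributed over the corners
in finitely many ways, and by lemma~\ref{lem:inv} the distribution determines
the type. This proves the theorem.\qed

\subsection{Products of divisor series}

Put $U=(1-2V)\Sigma_1$, so that $U+\frac1{24}$ is modular of weight $2$ on
$\Gamma_0(2)$.

\begin{lem}\label{lem:prod}
We have
\begin{align*}
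\Sigma_1^2&=\tfrac5{12}\Sigma_3-\tfrac12D\Sigma_1+\tfrac1{12}\Sigma_1,\\
\Sigma_1\cdot V\Sigma_1&=\tfrac1{12}(1+4V)\Sigma_3-\tfrac18(1+4V)D\Sigma_1+\tfrac1{24}(1+V)\Sigma_1,\\
\Sigma_1\Sigma_3&=\tfrac7{80}\Sigma_5-\tfrac18D\Sigma_3+\tfrac1{24}\Sigma_3-\tfrac1{240}\Sigma_1,\\
\Sigma_1^3&=\tfrac7{192}\Sigma_5-\tfrac5{32}D\Sigma_3+\tfrac18D^2\Sigma_1
+\tfrac5{96}\Sigma_3-\tfrac1{16}D\Sigma_1+\tfrac1{192}\Sigma_1,\\
U^2&=\tfrac1{12}(1+4V)\Sigma_3-\tfrac1{12}U,\\
U^3&=\tfrac1{192}(1-8V)\Sigma_5-\tfrac1{96}(1+4V)\Sigma_3+\tfrac1{192}U,\\
U\Sigma_3&=\tfrac1{240}(11-32V)\Sigma_5-\tfrac1{24}\Sigma_3-\tfrac1{240}U,\\
U\cdot V\Sigma_3&=\tfrac1{240}(1-22V)\Sigma_5-\tfrac1{24}V\Sigma_3-\tfrac1{240}U.
\end{align*}
\end{lem}
\begin{proof}
The first two identities are in \cite[\S4.3]{LR}. For the next two, write
$\cE_2\cE_4$ and $\cE_2^3$ in the basis $\cE_6,D\cE_4,D^2\cE_2$, using three
Fourier coefficients. For the last four, use that $\cE_k,V\cE_k$ is a basis of
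$\mathrm M_k[\Gamma_0(2)]$ for $k\in\{4,6\}$; two coefficients suffice.
\end{proof}

\section{Proof of the counting formulae}\label{sec:count}

\subsection{The Prym orbits}

We prove theorem~\ref{thm:prym}. The terms excluded from the sums in
\eqref{eq:T4} and \eqref{eq:T6} are expressed by
\begin{align*}
R_1(n)&=\sum_{u(h_1+h_2)=n}u^2=n\sigma_1(n)-\sigma_2(n),\\
R_2(n)&=\sum_{u(2h_1+h_2)=n}u^2
=\tfrac12\bigl[n\sigma_1(n)-\sigma_2(n)-\sigma_2(n/2)\bigr].
\end{align*}
Indeed, the first term of \eqref{eq:T4} is
$[q^n](\Sigma_1\cdot V\Sigma_1)-R_2(n)-2R_1(n/2)$. The first term of
\eqref{eq:T6} is $\frac12[q^n]\Sigma_1^2-\frac12R_1(n)-2R_2(n)$.

Next, $N_{111}(u)=(u-1)(u-2)/2$. For odd $u$,
$N_{112}(u)=2N_{122}(u)=(u-1)(u-3)/4$. For even $u$, $N_{112}(u)=(u-2)^2/4$ and
$N_{122}(u)=(u-2)(u-4)/8$. Hence
\begin{align*}
M_{111}(n)&=\tfrac12(\sigma_3-3\sigma_2+2\sigma_1)(n),\\
M_{112}(n)&=\tfrac14(\sigma_3-4\sigma_2+3\sigma_1)(n)+\tfrac12\sigma_1(n/2),\\
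M_{122}(n)&=\tfrac18(\sigma_3-4\sigma_2+3\sigma_1)(n)-\sigma_2(n/2)+\tfrac54\sigma_1(n/2).
\end{align*}
We add up, using lemma~\ref{lem:prod}. The terms in $\sigma_2$ cancel, and
\begin{align*}
\sum T_4(n)q^n&=\tfrac5{24}\bigl[(1+4V)(\Sigma_3-3D\Sigma_1)+(2+11V)\Sigma_1\bigr],\\
\sum T_6(2n)q^n&=\tfrac7{12}\bigl[\Sigma_3-3D\Sigma_1+(2+3V)\Sigma_1\bigr].
\end{align*}
By lemma~\ref{lem:prim} and \eqref{eq:dict}, the numbers $T_4^\pr(n)$ and
$T_6^\pr(2n)$ vanish for $n\leq2$, and for $n\geq3$
\begin{align}
T_4^\pr(n)&=\tfrac5{24}\bigl[(n-3)J_2(n)+(2n-12)J_2(n/2)\bigr],\label{eq:T4p}\\
T_6^\pr(2n)&=\tfrac7{12}(n-3)J_2(n).\notag
\end{align}

We now split $T_4^\pr$. For $S\in\cP(4)$, let $\Lambda$ be the lattice of
periods, and $\Lambda^+$ the lattice generated by the holonomies of paths between
fixed points. Write $[\Lambda^+:\Lambda]=2^r$. Let $P_r(n)$ count the primitive
$n$-square surfaces with a given $r$. For these surfaces $l_i\equiv n\bmod2$ and
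$l_1+l_2+l_3\leq3$. So $r=2$ if $n$ is odd, the triple being $(1,1,1)$. If $n$
is even, then $r=1$ or $r=0$, the triple being $(2,0,0)$ up to order or
$(0,0,0)$.

There are also $P_r(n)$ surfaces with $\Lambda^+=\Z^2$, index $2^r$ and $2^rn$
squares. For $r\in\{0,2\}$ this is seen by scaling. For $r=1$, note that $\Z^2$
has three sublattices and three superlattices of index two, and that
$\GL(2,\Q)^+$ is transitive on pairs of rational lattices of relative index two.

The fixed points are all integer exactly when $\Lambda^+\subset\Z^2$. We count
these surfaces by the argument of lemma~\ref{lem:prim} applied to $\Lambda^+$,
and compare with the last assertion of proposition~\ref{prop:prym}. This gives
\[
L(P_0)+2^{-s}L(P_1)+4^{-s}L(P_2)=2^{-s}\bigl[L(P_0)+L(P_1)+L(P_2)\bigr],
\]
that is, $P_0(n)=P_2(n/2)$.

For odd $n\geq3$, \eqref{eq:T4p} gives $P_2(n)=\frac5{24}(n-3)J_2(n)$. If
$4\mid n$, then $P_0(n)=0$ and $J_2(n/2)=J_2(n)/4$. If $n\equiv2\bmod4$ and
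$n\geq6$, then $J_2(n/2)=J_2(n)/3$ and $P_0(n)=\frac5{144}(n-6)J_2(n)$. In both
cases \eqref{eq:T4p} leaves $P_1(n)=\frac5{16}(n-4)J_2(n)$.

So the lines of the table are nonempty invariant sets, of the stated
cardinalities, which partition the primitive surfaces. Their types are given by
lemma~\ref{lem:inv}. By Lanneau \& Nguyen, the primitive $n$-square surfaces form
at most one orbit in $\cP(6)$ \cite{LN2}. They form at most one orbit in
$\cP(4)$, except for $n\equiv2\bmod4$, $n\geq10$, when they form two \cite{LN1}.
Each line is therefore one orbit.\qed

\subsection{The odd component in genus three}

We prove theorem~\ref{thm:odd}. Formulae \eqref{eq:fm} and \eqref{eq:ffm} give
\begin{align*}
f_5&=\tfrac15p_5-p_1p_3-\tfrac12p_2^2+\tfrac56p_1^3+\tfrac{19}6p_3-\tfrac{15}4p_1^2+\tfrac{189}{80}p_1,\\
\mathbf f_5&=\tfrac15\xi_3-2\xi_1\xi_2+\tfrac{10}3\xi_1^3+\tfrac{11}3\xi_2-10\xi_1^2+\tfrac{24}5\xi_1,
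\end{align*}
and $c_{(5)}=\frac14$. Both $p_1$ and $\xi_1$ equal $|\lambda|$. The average
$P=\br{|\lambda|}^w$ is $\Sigma_1$, $-U$, $-\Sigma_1$, $U$ for $w=1$, $\eps$,
$\kappa$, $\eps\kappa$ respectively. Differentiating the definition of the
averages gives
\begin{equation}\label{eq:size}
\br{|\lambda|\phi}^w=(D+P)\br\phi^w.
\end{equation}
In particular $\br{|\lambda|^2}^w=DP+P^2$ and
$\br{|\lambda|^3}^w=D^2P+\frac32D(P^2)+P^3$. For $w\neq1$, the remaining averages
are given by \eqref{eq:pxi} and $\br{x_a}^w=G_a^w$. For $w=1$, the theorem of
Bloch \& Okounkov and the partitions of size at most two give
\begin{gather*}
\br{p_3}^1=\tfrac74\Sigma_3-\tfrac32D\Sigma_1,\qquad
\br{p_2^2}^1=\tfrac43(D\Sigma_3-D^2\Sigma_1),\\
\br{p_5}^1=\tfrac{31}{16}\Sigma_5-\tfrac{35}8D\Sigma_3+\tfrac52D^2\Sigma_1.
\end{gather*}
We linearise by lemma~\ref{lem:prod}. The series $1152\,F_5^w$ is obtained by
applying each operator in column $w$ to the series on its left, and adding.
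\[
\begin{array}{|c|r|r|r|r|}
\hline
&w=1&w=\kappa&w=\eps&w=\eps\kappa\\
\hline
\Sigma_5&305&-143&-23+328V&41-184V\\
D\Sigma_3&-2730&1398&408-3648V&-456+3264V\\
D^2\Sigma_1&3000&-1800&-960+7680V&960-7680V\\
\Sigma_3&4550&-2330&-1250+5800V&830-3160V\\
D\Sigma_1&-7500&4500&4200-16800V&-3000+12000V\\
\Sigma_1&2375&-1625&-2375+4750V&1625-3250V\\
\hline
\end{array}
\]
In $\Hodd(4)$, the generating series of $t$ is $\frac12(F_5^1-F_5^\kappa)$, and
that of $o$ is $\frac14(F_5^1-F_5^\kappa-F_5^\eps+F_5^{\eps\kappa})$. On
coefficients, $V$ acts by $Vf(n)=f(n/2)$, which multiplies $L(f)$ by $2^{-s}$.
Lemma~\ref{lem:prim} and \eqref{eq:dict} give, for $n\geq2$,
\begin{align*}
72\,t^\pr&=(14n-129)J_4+(215n-375)J_2+150K,\\
72\,o^\pr&=(8n-108)J_4+(140n-450)J_2+240K\\
&\qquad+(1-V)^{-1}(30J_4+150J_2-135K).
\end{align*}
At odd $n$, the operator $(1-V)^{-1}$ changes nothing. At even $n$, it multiplies
$J_k$ by $(1-2^{-k})^{-1}$ and turns $K$ into $K^*$. Thus
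\[
72\,o^\pr=
\begin{cases}
(8n-78)J_4+(140n-300)J_2+105K&\text{for odd $n$,}\\
(8n-76)J_4+(140n-250)J_2+240K-135K^*&\text{for even $n$.}
\end{cases}
\]
Lemma~\ref{lem:type} now gives $a_n^\pr$, and $b_n^\pr=t^\pr(n)-a_n^\pr$.\qed

\begin{proof}[Proof of corollary~\ref{cor:DL}]
Let $S\in\cH(4)$ be primitive, and let $S\to S'\to\T$ be an intermediate cover.
If $S'$ is a torus, then $S'=\T$ by primitivity. Otherwise $S'$ has a singularity
of angle $2\pi m'$ with $m'>1$, whose only preimage is the singularity of $S$.
Then $5=m'\deg(S\to S')$, so $S'=S$. The monodromy group is thus a primitive
permutation group containing a $5$-cycle. By Jordan's theorem it contains
$\mathfrak A_n$ when $n\geq8$, so it is determined by the type. For prime $n$,
substitute $J_2=n^2-1$, $J_4=(n^2+1)J_2$ and $K=(n+1)J_2$.
\end{proof}

\begin{rem}
The same computation with $f_3=\frac13p_3-\frac12p_1^2+\frac5{12}p_1$ gives, in
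$\cH(2)$ and for odd $n\geq3$, the relations
$a_n^\pr+b_n^\pr=\frac38(n-2)J_2(n)$ and
$b_n^\pr-\frac13a_n^\pr=\frac18(n-4)J_2(n)$. This recovers the theorem of
\cite{LR}.
\end{rem}

\section{The cuspidal part of the Fourier series}\label{sec:cusp}

We prove theorem~\ref{thm:sharp}. Let $m=2g-1$. The series $F_m^1$ and
$F_m^\kappa$ are sums of quasimodular forms of weight at most $2g$ on
$\SL(2,\Z)$. The same holds for $F_m^\eps$ and $F_m^{\eps\kappa}$ on
$\Gamma_0(2)$. This group has no nonzero cusp form of weight less than $8$. In
weights $8$ and $10$, its cusp forms are the multiples of the newforms
\[
\Delta_8=\eta(z)^8\eta(2z)^8=q-8q^2+\cdots,\qquad
\Delta_{10}=(1+24U)\Delta_8=q+16q^2+\cdots.
\]
In each summand of \eqref{eq:dec}, we use a basis made of Eisenstein series,
newforms of level $2$, and forms $f$, $Vf$ with $f$ a newform of level $1$. This
defines the coefficient of $D^j\Delta_k$ in a sum of quasimodular forms.

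\subsection{Coefficients of prime index}

\begin{lem}\label{lem:prime}
Let $F$ be a finite sum of quasimodular forms on $\Gamma_0(2)$. If no cusp form
occurs in its decomposition, then $[q^p]F$ is a polynomial in the odd prime $p$.
If some $D^j\Delta_8$ or $D^j\Delta_{10}$ has a nonzero coefficient, then no
polynomial equals $[q^p]F$ for all large primes $p$.
\end{lem}
\begin{proof}
For odd primes, $[q^p]F=Q(p)+\sum_fQ_f(p)\widehat f(p)$. Here $f$ runs over
finitely many newforms of level $1$ or $2$, and $Q$, $Q_f$ are polynomials. This
proves the first assertion.

In the second case some $Q_f$ is nonzero. Write
$\widehat f(p)=\lambda_f(p)p^{(k_f-1)/2}$, where $k_f$ is the weight;
$|\lambda_f(p)|\leq2$ by Deligne's bound. The sum over $f$ is then
$p^e\bigl(\sum c_f\lambda_f(p)+O(1/p)\bigr)$, with $e\in\frac12+\Z$ and constants
$c_f$ not all zero. If it were a polynomial, its degree would be less than $e$,
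so $\sum c_f\lambda_f(p)$ would tend to $0$. But by Rankin--Selberg theory the
$\lambda_f$ are orthonormal for the Dirichlet density on primes. The mean square
of $\sum c_f\lambda_f(p)$ is thus $\sum|c_f|^2>0$, a contradiction.
\end{proof}

\subsection{The Fricke involution}

If $f$ is quasimodular of weight $k$ on $\Gamma_0(2)$, then
$2^{-k/2}z^{-k}f(-1/(2z))$ is a polynomial in $1/z$ with quasimodular
coefficients. Let $Wf$ be its constant term. The map $W$ is a ring involution
commuting with $D$, and $Wf=2^{k/2}Vf$ if $f$ has level one. The transformation
law of $\eta$ gives $W\Delta_8=\Delta_8$. Since $1+24U=(2V-1)E_2$ changes sign
under $W$, we have $W\Delta_{10}=-\Delta_{10}$.

Let $\Theta_g$ be the part of weight $2g$ of $F_m^{\eps\kappa}$. We write
$[\ \cdot\ ]_k$ for the part of weight $k$.

\begin{lem}\label{lem:fricke}
We have
\[
\Theta_g=-\frac{2^{-g}}{m^2}
\Bigl\langle\Bigl[\exp\bigl(-2m\textstyle\sum_ax_a\bigr)\Bigr]_{2g}\Bigr\rangle^{\eps\kappa},
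\]
and the part of weight $2g$ of $F_m^\eps$ is $W\Theta_g$.
\end{lem}
\begin{proof}
In \eqref{eq:fm} and \eqref{eq:ffm}, the top weight comes from the leading term
$u^m$ of the polynomial factor, and from the leading term $-kmu^{-k-1}$ of
$(u+m/2)^{-k}-(u-m/2)^{-k}$. With $c_{(m)}=2^{1-g}$ and lemma~\ref{lem:cum}, this
gives the formula for $\Theta_g$. With \eqref{eq:pxi}, it gives
\[
[F_m^\eps]_{2g}=-\frac1{m^2}
\Bigl\langle\Bigl[\exp\bigl(-m\textstyle\sum_a4^{1-a}x_a\bigr)\Bigr]_{2g}\Bigr\rangle^{\eps}.
\]
Now $WG_a^{\eps\kappa}=2^{1-a}G_a^\eps$. The index $e=\sum a_i-r+1$ in
\eqref{eq:cum} satisfies $1-e=\sum(1-a_i)$. Hence, for each polynomial $\phi$,
\[
W\br{\phi((x_a)_a)}^{\eps\kappa}=\br{\phi((2^{1-a}x_a)_a)}^\eps.
\]
In weight $2g$, the factor $2^{-g}$ amounts to replacing each $x_a$ by
$2^{-a}x_a$. The two expressions therefore agree.
\end{proof}

\subsection{Two cuspidal coefficients}

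\begin{prop}\label{prop:cusp}
In $\Theta_g$, the coefficient of $D^{g-4}\Delta_8$ is nonzero for all $g\geq4$,
and that of $D^{g-5}\Delta_{10}$ is nonzero for all $g\geq5$.
\end{prop}

From now on we drop the superscript $\eps\kappa$. All the forms
\[
G_a=-\tfrac12\zeta(1-2a)+q+(2^{2a-1}-1)q^2+\cdots
\]
are modular, including $G_1$. For $a=1,2,3,4$, their constant terms are
$\frac1{24}$, $-\frac1{240}$, $\frac1{504}$, $-\frac1{480}$.

We lower the weight by means of $\fd$. The idea of transferring $\fd$ to
functions on partitions is due to Zagier \cite{Za}; the next lemma is a level two
version of an identity of van Ittersum \cite{vI}.

\begin{lem}\label{lem:flow}
Let $t_e(y)$, for $e\geq1$, be the formal solution of
\[
t_e'=e\sum_{a+b=e+1}t_at_b,\qquad t_e(0)=c.
\]
Then $\exp(y\fd)\br{\exp c\sum x_a}=\br{\exp\sum t_a(y)x_a}$. With
$Y=(1-cy)^{-1}$,
\[
t_1=cY,\quad t_2=cY^4,\quad t_3=cY^6(3Y-2),\quad t_4=cY^8(12Y^2-16Y+5).
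\]
\end{lem}
\begin{proof}
Let $\mathcal X=\sum_{a,b}(a+b-1)t_at_b\,\partial/\partial t_{a+b-1}$. Apply $\fd$
and $\mathcal X$ to \eqref{eq:cum}, then differentiate with respect to
$t_{a_1},\dots,t_{a_r}$ at $0$. Put $e=\sum a_i-r+1$. For $r=1$ both results
vanish. For $r\geq2$, by \eqref{eq:sl2}, they are $D^{r-2}G_e$ multiplied
respectively by
\[
(r-1)(2e+r-2)\qquad\text{and}\qquad\sum_{i\neq j}(a_i+a_j-1).
\]
These numbers are equal. So the commuting derivations $\fd$ and $\mathcal X$
agree on $\br{\exp\sum t_ax_a}$, and so do their powers. The differential system
is the flow of $\mathcal X$. Its first four equations are checked using
$Y'=cY^2$.
\end{proof}

For a quasimodular form $F$ of weight $8$, let $\gamma(F)$ be $136$ times the
coefficient of $\Delta_8$. In weight $10$, let it be $496$ times the coefficient
of $\Delta_{10}$. The functional $\gamma$ vanishes on derivatives, and on the
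Eisenstein series $\br{x_4}$ and $\br{x_5}$.

\begin{lem}\label{lem:gamma}
The values of $\gamma\br\phi$ on the other monomials are
\[
\begin{array}{|cccc||cccccc|}
\hline
x_1x_3&x_2^2&x_1^2x_2&x_1^4&x_1x_4&x_2x_3&x_1^2x_3&x_1x_2^2&x_1^3x_2&x_1^5\\
\hline
\frac{10}3&-2&\frac{47}{20}&\frac{413}{180}&14&-2&\frac{221}{42}&\frac{148}{35}&\frac{3817}{1680}&\frac{1247}{1008}\\
\hline
\end{array}
\]
\end{lem}
\begin{proof}
Write a modular form $\sum c_nq^n$ in the basis $\cE_k,V\cE_k,\Delta_k$. We find
$\gamma=480c_0+128c_1-c_2$ in weight $8$, and $\gamma=-264c_0+512c_1-c_2$ in
weight $10$.

Let $f$ and $h$ be modular of weights $k$ and $l$, and let $r\geq1$. The
Rankin--Cohen bracket
\[
\sum_i(-1)^i\binom{k+r-1}{r-i}\binom{l+r-1}iD^if\,D^{r-i}h
\]
is a cusp form, congruent to $\binom{k+l+2r-2}rfD^rh$ modulo derivatives. So for
$k+l+2r\in\{8,10\}$, the coefficient of $\Delta_{k+l+2r}$ in $fD^rh$ is
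\[
\Bigl[\tbinom{k+r-1}r\widehat f(0)\widehat h(1)
+(-1)^r\tbinom{l+r-1}r\widehat f(1)\widehat h(0)\Bigr]\Big/\tbinom{k+l+2r-2}r.
\]

By \eqref{eq:cum} and \eqref{eq:size}, $\br{x_ax_b}=G_aG_b+DG_{a+b-1}$ and
$\br{x_1\phi}=(D+G_1)\br\phi$. The quadratic monomials thus give
$\gamma(G_aG_b)$, whose values are those stated. For the others we integrate by
parts. The right column lists the values of $\gamma$ term by term.
\[
\begin{array}{lll}
\phi&\br\phi\text{ modulo derivatives}&\gamma\\
\hline
x_1^2x_2&G_1^2G_2+G_1DG_2&\frac1{12}+\frac{34}{15}\\
x_1^4&G_1^4+G_1D^2G_1&\frac1{36}+\frac{34}{15}\\
x_1^2x_3&G_1^2G_3+G_1DG_3&\frac56+\frac{31}7\\
x_1x_2^2&G_1G_2^2+G_1DG_3&-\frac15+\frac{31}7\\
x_1^3x_2&G_1^3G_2-\frac32G_2D(G_1^2)+G_2D^2G_1\quad&\frac1{48}+\frac{31}{40}+\frac{31}{21}\\
x_1^5&G_1^5+\frac52G_1^2D^2G_1&\frac1{144}+\frac{155}{126}
\end{array}
\]
Adding the terms gives the lemma.
\end{proof}

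\begin{proof}[Proof of proposition~\ref{prop:cusp}]
Let $k\in\{8,10\}$, $j=g-k/2$ and $c=-2m$. By \eqref{eq:sl2}, the coefficient of
$D^j\Delta_k$ in $\Theta_g$ is a nonzero multiple of $\gamma(\fd^j\Theta_g)$. By
lemmas \ref{lem:fricke} and \ref{lem:flow}, it is therefore a nonzero multiple of
$[y^j]\Omega_k$, where
\[
\Omega_k=c^{-2}\gamma\Bigl\langle\Bigl[\exp\sum_at_a(y)x_a\Bigr]_k\Bigr\rangle.
\]
Lemmas \ref{lem:flow} and \ref{lem:gamma} give
\begin{align*}
\Omega_8&=9Y^8-\tfrac{20}3Y^7-\tfrac{47}{20}mY^6+\tfrac{413}{1080}m^2Y^4,\\
\Omega_{10}&=162Y^{11}-220Y^{10}+\bigl(70-\tfrac{1401}{70}m\bigr)Y^9+\tfrac{221}{21}mY^8\\
&\qquad+\tfrac{3817}{2520}m^2Y^7-\tfrac{1247}{15120}m^3Y^5.
\end{align*}
We have $[y^j]Y^i=c^j\binom{i+j-1}{i-1}$. Let $\omega_k$ be the quotient of
$[y^j]\Omega_k$ by $[y^j]Y^{k/2}$. It is obtained by replacing each $Y^i$ in
$\Omega_k$ by
\[
\nu_i=\prod_{0\leq l<i-k/2}\frac{g+l}{k/2+l}.
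\]
We show that $\omega_k$ is not an integer, hence not zero.

For $k=8$, the numbers $\nu_6,\nu_7,\nu_8$ are $3$-adic integers. So, modulo
$3$-adic integers,
\[
\omega_8\equiv-\frac{g(g+1)(g+2)}{18}+\frac{413}{1080}m^2.
\]
If $3\nmid m$, this has $3$-adic valuation $-3$. Otherwise write $g+1=3a$, so
that $m=3(2a-1)$. Then $3\omega_8\equiv2a+2(2a-1)^2\equiv2(a^2+1)\not\equiv0$
modulo $3$.

For $k=10$, we use $2$-adic valuations. The numbers $\nu_7,\nu_8$ have valuation
at least $0$, and $\nu_9,\nu_{10},\nu_{11}$ have valuation at least $-1$. Since
$m$ is odd, the last term of $\omega_{10}$ has valuation $-4$, and all the others
have valuation at least $-3$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:sharp}}

By lemma~\ref{lem:type}, for an odd prime $p$ the number $c_p$ is
$\frac34(t+s)$ or $\frac14(t-3s)$, where $t$ and $s$ are the $p$th coefficients
of the two series \eqref{eq:ts}. The first series has level one, so it contains
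no $D^j\Delta_8$ or $D^j\Delta_{10}$. By lemma~\ref{lem:fricke}, the part of
weight $2g$ of the second is $\frac12(W+1)\Theta_g$ for even parity, and
$\frac12(W-1)\Theta_g$ for odd parity.

If $g\leq3$, the weights are too small for a cusp form to occur. If $g=4$, only
$\Delta_8$ can occur, and $W-1$ kills it. So no cusp form occurs for $g=4$ and
odd parity.

For even parity and $g\geq4$, the form $D^{g-4}\Delta_8$ has a nonzero
coefficient, by proposition~\ref{prop:cusp} and $W\Delta_8=\Delta_8$. For odd
parity and $g\geq5$, so does $D^{g-5}\Delta_{10}$, since
$W\Delta_{10}=-\Delta_{10}$. Lemma~\ref{lem:prime} concludes in all cases.\qed

\begin{thebibliography}{MMY15}

\bibitem[Bai07]{Ba} M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller
curves in genus two}, Geom. Topol. \textbf{11} (2007).

\bibitem[BO00]{BO} S.~Bloch and A.~Okounkov, \emph{The character of the infinite
wedge representation}, Adv. Math. \textbf{149} (2000).

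\bibitem[Dur19]{Du} E.~Duryev, \emph{Teichm\"uller curves in genus two:
square-tiled surfaces and modular curves}, arXiv:1905.09312.

\bibitem[Eng21]{En} P.~Engel, \emph{Hurwitz theory of elliptic orbifolds, I},
Geom. Topol. \textbf{25} (2021); arXiv:1706.06738.

\bibitem[EO01]{EO} A.~Eskin and A.~Okounkov, \emph{Asymptotics of numbers of
branched coverings of a torus and volumes of moduli spaces of holomorphic
differentials}, Invent. Math. \textbf{145} (2001).

\bibitem[EOP08]{EOP} A.~Eskin, A.~Okounkov and R.~Pandharipande, \emph{The theta
characteristic of a branched covering}, Adv. Math. \textbf{217} (2008).

\bibitem[Gun16]{Gu} S.~Gunningham, \emph{Spin Hurwitz numbers and topological
quantum field theory}, Geom. Topol. \textbf{20} (2016); arXiv:1201.1273.

\bibitem[HL06]{HL} P.~Hubert and S.~Leli\`evre, \emph{Prime arithmetic
Teichm\"uller discs in $\cH(2)$}, Israel J. Math. \textbf{151} (2006).

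\bibitem[vI21]{vI} J.-W.~van Ittersum, \emph{A symmetric Bloch--Okounkov
theorem}, Res. Math. Sci. \textbf{8} (2021).

\bibitem[Iva04]{Iv} V.~Ivanov, \emph{Gaussian limit for projective characters of
large symmetric groups}, J. Math. Sci. \textbf{121} (2004).

\bibitem[IO02]{IO} V.~Ivanov and G.~Olshanski, \emph{Kerov's central limit
theorem for the Plancherel measure on Young diagrams}, in Symmetric functions
2001, Kluwer, 2002.

\bibitem[Joh80]{Jo} D.~Johnson, \emph{Spin structures and quadratic forms on
surfaces}, J. London Math. Soc. (2) \textbf{22} (1980).

\bibitem[KM17]{KM} A.~Kappes and M.~M\"oller, \emph{Cutting out arithmetic
Teichm\"uller curves in genus two via theta functions}, Comment. Math. Helv.
\textbf{92} (2017).

\bibitem[KZ03]{KoZo} M.~Kontsevich and A.~Zorich, \emph{Connected components of
the moduli spaces of Abelian differentials with prescribed singularities},
Invent. Math. \textbf{153} (2003).

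\bibitem[LN14]{LN1} E.~Lanneau and D.-M.~Nguyen, \emph{Teichm\"uller curves
generated by Weierstrass Prym eigenforms in genus 3 and genus 4}, J. Topol.
\textbf{7} (2014); arXiv:1111.2299.

\bibitem[LN20]{LN2} E.~Lanneau and D.-M.~Nguyen, \emph{Weierstrass Prym
eigenforms in genus four}, J. Inst. Math. Jussieu \textbf{19} (2020);
arXiv:1802.04879.

\bibitem[Lee14]{Lee} J.~Lee, \emph{A note on Gunningham's formula},
arXiv:1407.0055.

\bibitem[LR06]{LR} S.~Leli\`evre and E.~Royer, \emph{Orbitwise countings in
$\cH(2)$ and quasimodular forms}, Int. Math. Res. Not. (2006);
arXiv:math/0509205.

\bibitem[MMY15]{MMY} C.~Matheus, M.~M\"oller and J.-C.~Yoccoz, \emph{A criterion
for the simplicity of the Lyapunov spectrum of square-tiled surfaces}, Invent.
Math. \textbf{202} (2015).

\bibitem[Mat18]{Ma} S.~Matsumoto, \emph{A spin analogue of Kerov polynomials},
SIGMA \textbf{14} (2018).

\bibitem[McM05]{Mc} C.~McMullen, \emph{Teichm\"uller curves in genus two:
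discriminant and spin}, Math. Ann. \textbf{333} (2005).

\bibitem[M\"ol14]{Mo} M.~M\"oller, \emph{Prym covers, theta functions and
Kobayashi curves in Hilbert modular surfaces}, Amer. J. Math. \textbf{136}
(2014).

\bibitem[TT20]{TT} D.~Torres-Teigell, \emph{Masur--Veech volume of the gothic
locus}, J. London Math. Soc. (2) \textbf{102} (2020).

\bibitem[Wan04]{Wa} W.~Wang, \emph{Correlation functions of strict partitions
and twisted Fock spaces}, Transform. Groups \textbf{9} (2004).

\bibitem[Zag16]{Za} D.~Zagier, \emph{Partitions, quasimodular forms, and the
Bloch--Okounkov theorem}, Ramanujan J. \textbf{41} (2016).

\bibitem[Zmi11]{Zm} D.~Zmiaikou, \emph{Origamis and permutation groups}, PhD
thesis, Universit\'e Paris-Sud, 2011.

\end{thebibliography}
\end{document}
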